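\documentclass[11pt]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\theoremstyle{plain}
\newtheorem{Thm}[equation]{Theorem}
\newtheorem{Prop}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\numberwithin{equation}{section}

\newcommand{\GL}{\mathrm{GL}}
\newcommand{\PGL}{\mathrm{PGL}}
\newcommand{\E}{\mathrm{E}}
\newcommand{\rA}{\mathrm{A}}
\newcommand{\Sym}{\mathrm{Sym}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\Ad}{\mathrm{Ad}}
\newcommand{\bA}{\mathbb A}
\newcommand{\bC}{\mathbb C}
\newcommand{\bF}{\mathbb F}
\newcommand{\bP}{\mathbb P}
\newcommand{\bQ}{\mathbb Q}
\newcommand{\bZ}{\mathbb Z}
\newcommand{\cO}{\mathcal O}
\newcommand{\cT}{\mathcal T}
\newcommand{\cU}{\mathcal U}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fg}{\mathfrak g}
\newcommand{\fh}{\mathfrak h}
\newcommand{\fk}{\mathfrak k}
\newcommand{\fp}{\mathfrak p}
\newcommand{\fs}{\mathfrak s}
\newcommand{\fsl}{\mathfrak{sl}}
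\newcommand{\fsu}{\mathfrak{su}}

\begin{document}

\title[Nodal cubics and the inverse Galois problem]
{Nodal cubic threefolds and the inverse Galois problem: groups of type $E_6$ over non-prime fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\section{Introduction}

\subsection{Earlier work}

Let $q$ be a power of a prime $p$. A group is \emph{regular over $\bQ$} if it is the Galois group of an extension of $\bQ(T)$ in which $\bQ$ is algebraically closed. By Hilbert's irreducibility theorem, a finite group that is regular over $\bQ$ is a Galois group over $\bQ$.

Rigidity has produced many exceptional groups of Lie type with $q=p$. Examples are $\E_8(p)$ \cite{Yu,GM}, $\mathrm F_4(p)$ \cite{GLY}, and $\E_6(p)$ for $p\equiv 4,5,6,9,16,17 \pmod{19}$ \cite{Ma}. The case $q>p$ is harder, since a conjugacy class whose trace generates $\bF_q$ is not rational. For classical groups one can compensate by placing conjugate classes at conjugate branch points \cite{Vo,DR}. Automorphic forms give $\mathrm G_2(p^k)$ over $\bQ$ for infinitely many $k$ \cite{KLS}, but in type $\E_6$ the groups they have given over $\bQ$ are extensions by the graph automorphism \cite{BCE}. To our knowledge, no simple group of type $\E_6$ over a non-prime field has been realized over $\bQ$.

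A geometric source of $\E_6$ was found by Kr\"amer \cite{Kr}. It is the Fano surface $F(Y)$ of lines on a smooth cubic threefold $Y$. Kr\"amer, Litt and Maculan proved the following (see the main theorem of \cite{KLM}).

\begin{Thm}\label{klm}
There is an integer $n_0$ with the following property. Consider a family of smooth cubic threefolds over a smooth connected complex variety which dominates the moduli space. Let $L$ be a rank one local system of finite order on the family of Fano surfaces, of order at least $n_0$ on the fibers. Then the identity component of the algebraic monodromy group of $H^2(F(Y),L)$ is $\E_6$, acting in an irreducible representation of dimension $27$.
\end{Thm}

We use only the upper bound in this theorem, which rests on \cite{Kr} and on a lemma of Lawrence and Sawin \cite{LS}. The theorem does not by itself give Galois groups over $\bQ$. For that one needs a rational family over $\bQ$ on which $L$ is Galois invariant and the monodromy is still large.

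\subsection{Main theorem}

We construct such families among the singular cubics. Write $\E_6(q)$ and ${}^2\E_6(q)$ for the finite simple groups attached to the split and the non-split group of type $\E_6$ over $\bF_q$.

\begin{Thm}\label{main}
For all but finitely many primes $p$, the following simple groups are regular over $\bQ$, and so are the corresponding simply connected groups.
\begin{enumerate}
\item $\E_6(p^2)$, if $p\not\equiv\pm1 \pmod{16}$, or $p\equiv\pm 9\pmod{20}$, or $p\equiv \pm13\pmod{28}$.
\item ${}^2\E_6(p^2)$, if $p\equiv\pm2\pmod 5$.
\item $\E_6(p^3)$ if $p\equiv 2,4\pmod 7$, and ${}^2\E_6(p^3)$ if $p\equiv 3,5\pmod 7$.
\item $\E_6(p^4)$, if $p\equiv\pm3\pmod 8$ or $p\equiv\pm2\pmod 5$.
\item $\E_6(p^6)$, if $p\equiv\pm5,\pm11\pmod{28}$.
\end{enumerate}
In particular, all these groups are Galois groups over $\bQ$.
\end{Thm}

The primes in (1) have density $27/32$. We deduce the theorem from a regular realization of compact $p$-adic groups of type $\E_6$ (Theorem \ref{padic}). The method does not reach every $q$, and we do not determine the finite set of excluded primes.

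\subsection{Sketch of proof}

Glue eight points of $\bP^1$ in pairs. The resulting curve has arithmetic genus $4$, and it is the curve of lines through one node of a cubic threefold $Y$ with five nodes. Let $F^\circ$ be the surface of lines on $Y$ that miss the nodes. A character $\chi$ of $\pi_1(F^\circ)$ can be prescribed by one number at each node. We take $-1$ at the distinguished node and roots of unity $\chi_1,\dots,\chi_4$ at the others. If the Galois group permutes the eight points as it permutes the local monodromies $\chi_i^{\pm1}$, then $\chi$ is Galois invariant. The configurations of eight such points form an open subset of an affine space over $\bQ$.

The monodromy of $H^2_c(F^\circ,\chi)$ is bounded above by $\E_6$, as one sees by smoothing $Y$. The main difficulty is the lower bound, since our cubics have codimension five in moduli. We let $Y$ acquire a sixth node. The Fano surface then contains a plane with six marked lines, which contributes a subalgebra $\fsl_6$ to the monodromy. This can be done in several ways. One of them gives the real form $\fsu(3,3)$ and another gives $\fsu(4,2)$, and no proper semisimple subalgebra of $\mathfrak e_6$ accommodates both. (Criteria that recognize an exceptional group from several local subgroups, in that case finite ones, appear in \cite[\S10]{KLS}.) The six lines also determine the field of adjoint traces. Strong approximation then gives the finite groups.

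\section{Lines on a nodal cubic}

Until Section \ref{Galois} we work over $\bC$. A cubic threefold $Y\subset\bP^4$ is \emph{nodal} if all its singular points are ordinary double points. Let $F(Y)$ be its Fano scheme of lines, and let $F^\circ(Y)$ be the open subscheme of lines missing the nodes. At points of $F^\circ(Y)$, the universal Fano scheme is smooth of relative dimension $2$ over the space of cubic forms \cite{AK}.

If $Y$ is smooth then $F(Y)$ is connected with Euler characteristic $27$ \cite{CG}, and its fundamental group is an extension of $\bZ^{10}$ by $\bZ/2\bZ$ \cite{Co}. A non-trivial rank one local system $L$ therefore has $H^0=H^1=0$. By duality,
\begin{equation}\label{vanishing}
H^i(F(Y),L)=0\ \text{ for } i\ne2,\qquad \dim H^2(F(Y),L)=27 .
\end{equation}

Let $P=[1:0:0:0:0]$ be a node of a nodal cubic $Y$. The equation of $Y$ is $z_0Q+R$, where $Q$ and $R$ are forms in $z_1,\dots,z_4$ and $Q$ is non-degenerate. A \emph{ruling at $P$} is one of the two rulings of the quadric $Q=0$. The lines through $P$ form the connected curve
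\[
C_P=\{Q=R=0\}\subset\bP^3 .
\]
A point $(z_0,v)\neq P$ of $Y$ is singular if and only if $v\in C_P$ and $z_0\,dQ_v+dR_v=0$. Taking $Q$ as a local coordinate at $v$, one sees that the singular points of $C_P$ are nodes, and that they correspond bijectively to the other nodes of $Y$. In particular, a line contains at most two nodes. The same computation shows that $z_0Q+R$ is nodal whenever $Q$ is non-degenerate and $\{Q=R=0\}$ is a nodal curve.

If $C_P$ is irreducible, then $F^\circ(Y)$ is irreducible and birational to $\Sym^2C_P$, over any field of definition of $(Y,P)$. Indeed, $Y$ then contains no plane through $P$, so the plane spanned by $P$ and a line $\ell\in F^\circ(Y)$ meets $Y$ in $\ell$ and a pair of lines through $P$. Conversely, a general pair of lines through $P$ has a residual line.

For one node the following lemma goes back to \cite{CG}.

\begin{lemma}\label{local}
Let $\ell$ be a line on a nodal cubic $Y$, and let $P_1,\dots,P_r$ be the nodes on $\ell$. Near $(Y,\ell)$, the universal Fano scheme is the family of subspaces of $\bC^{2+r}$ given by
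\[
x_iy_i=t_i\qquad(1\le i\le r).
\]
Here $t_i$ is a holomorphic function of the cubic form which vanishes exactly when the cubic is singular near $P_i$. In $F(Y)$, the curve $C_{P_i}$ is $x_i=y_i=0$, and the branches $x_i=0$ and $y_i=0$ correspond canonically to the two rulings at $P_i$.
\end{lemma}

\begin{proof}
We may assume that $r\geq1$, that $\ell$ is $z_2=z_3=z_4=0$, and that $P_1$ is the first coordinate point. If $r=2$ we take $P_2$ to be the second. The Hessians at the nodes are non-degenerate. By the implicit function theorem, a linear change of coordinates depending holomorphically on the nearby form $f$ therefore removes the terms $z_0^2z_j$ ($j\ne0$), and also the terms $z_1^2z_j$ ($j\neq 1$) if $r=2$. Let $t_i$ be the coefficient of $z_{i-1}^3$.

A nearby line is spanned by $(1,0,a)$ and $(0,1,b)$ with $a,b\in\bC^3$. The Fano scheme is defined by the coefficients $c_0,\dots,c_3$ in
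\[
f(z_0,z_1,z_0a+z_1b)=c_0z_0^3+c_1z_0^2z_1+c_2z_0z_1^2+c_3z_1^3 .
\]
Let $I$ be the ideal generated by the coordinates of $a$. Then $c_0-t_1\in I^2$ and $c_1\in I$. Write the equation of $Y$ as $z_0Q+R$, and let $e=(1,0,0,0)$ be the isotropic vector of $Q$ given by $\ell$. At $(Y,\ell)$, the linear part of $c_1$ is the polar pairing of $e$ with $(0,a)$, and the quadratic part of $c_0$ is $Q(0,a)$. The first is non-zero. The second is non-degenerate on its kernel, which is identified with $e^\perp/e$.

Hence, on the smooth hypersurface $c_1=0$, the ideal $I$ is generated by two coordinates, and $c_0-t_1$ is a binary quadratic form in these coordinates with holomorphic coefficients and invertible discriminant. It factors as $-x_1y_1$ with $I=(x_1,y_1)$. The factors correspond to the two isotropic lines in $e^\perp/e$, that is, to the two lines on the quadric through $[e]$.

If $r=2$, the same argument applies to $b$, $c_2$ and $c_3$. If $r=1$, the restrictions of $c_2,c_3$ to $a=0$ define $C_{P_1}$, which is smooth at $\ell$, so $c_1,c_2,c_3,x_1,y_1$ have independent differentials. The lemma follows in both cases.
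\end{proof}

Thus $F(Y)$ is reduced, its normalization $\tilde F(Y)$ is smooth, and the complement of $F^\circ(Y)$ in $\tilde F(Y)$ is a divisor with normal crossings. Each component of this divisor is \emph{labelled} by a node and a ruling at that node.

Let $Y'$ be a smooth cubic near $Y$. The small loops around the components with a given label at $P$ deform to the core circle of the annulus $xy=t$ in $F(Y')$. Since $C_P$ is connected, they define a single class
\[
\gamma_P\in H_1(F(Y'),\bZ).
\]
The other ruling at $P$ gives $-\gamma_P$.

\begin{lemma}\label{special}
Let $D$ be a compact polyhedron. Let $Y_{d,t}$, for $(d,t)\in D\times[0,\epsilon]$, be a continuous family of cubics, nodal for $t=0$ and smooth for $t>0$. Let $L$ be a rank one local system on the union of the surfaces $F(Y_{d,t})$ with $t>0$. Assume that $L$ is non-trivial on $\gamma_P$ for every node $P$ of every $Y_{d,0}$. Then $L$ extends to the surfaces $F^\circ(Y_{d,0})$, and the spaces
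\[
H^i_c(F^\circ(Y_{d,t}),L)
\]
form a local system on $D\times[0,\epsilon]$. If $L$ has finite order, parallel transport preserves the Hermitian cup product form on $H^2_c$.
\end{lemma}

\begin{proof}
Let $j$ be the inclusion of the part $t>0$ in the total space of the Fano schemes. Near a line missing the nodes the family is a product, so $Rj_*L$ is a local system there. Now take a line through $r\ge1$ nodes. By Lemma \ref{local}, the part $t>0$ of a small neighborhood is homotopy equivalent to $(S^1)^r$, and the circles represent the classes $\gamma_P$. Since $L$ is non-trivial on this torus, the stalk of $Rj_*L$ vanishes.

By proper base change, the direct image of $Rj_*L$ on $D\times[0,\epsilon]$ has stalks $R\Gamma_c(F^\circ(Y_{d,t}),L)$. It is also the direct image of a complex on $D\times(0,\epsilon]$ with locally constant cohomology. So its cohomology is locally constant. These identifications respect cup products and integration.
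\end{proof}

We shall use the following consequence of \cite[4.2.6, 4.2.9]{De}. Let $L$ be a rank one local system of finite order on a topologically locally trivial algebraic family of smooth surfaces over a smooth base. Suppose that $H^2_c\to H^2$ is an isomorphism on the fibers, or equivalently that the Hermitian form on $H^2_c$ is non-degenerate. Then the connected algebraic monodromy group of $H^2_c$ is semisimple. Indeed, over a dense open set of the base, $H^2_c$ is a subquotient of the cohomology of smooth projective models of the cyclic covers defined by $L$.

\section{Cubics with five nodes}\label{five}

Let $P_0,\dots,P_4$ be the coordinate points of $\bP^4$. The cubic forms singular at these points are
\[
\sum_{i<j<k}a_{ijk}z_iz_jz_k .
\]
Let $\cU$ be the open set of such forms for which the $P_i$ are nodes and there is no other singular point. A \emph{marking} is a choice of a ruling at each of $P_1,\dots,P_4$. Marked forms make up an \'etale cover $\cU'\to\cU$ of degree $16$.

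Given eight distinct points $(a_i,b_i)_{1\le i\le4}$ on $\bP^1$, glue $a_i$ to $b_i$. Let $\Omega\subset(\bP^1)^8$ be the open set where the canonical system embeds the resulting curve in $\bP^3$ as the intersection of a smooth quadric and a cubic. It is not empty, because a general rational curve of bidegree $(3,3)$ on $\bP^1\times\bP^1$ has exactly four nodes.

\begin{lemma}\label{irreducible}
For every cubic in $\cU$, the curve $C_{P_0}$ is irreducible and rational. There are a torus bundle $\cT\to\Omega$ and a surjective morphism $\cT\to\cU'$ under which $C_{P_0}$ is the glued curve and the marking corresponds to the points $a_i$. In particular, $\cU'$ is non-empty and irreducible.
\end{lemma}

\begin{proof}
Let $\{Q=R=0\}$ be the curve given by a point of $\Omega$. Its four nodes span $\bP^3$, since a section of the dualizing sheaf vanishing at all of them is a holomorphic form on $\bP^1$. So $z_0Q+R$ has five nodes in linearly general position, and a change of coordinates puts it in $\cU$. The resulting form is unique up to scaling the coordinates. By Lemma \ref{local}, applied to the line $P_0P_i$, the branches of $C_{P_0}$ at its $i$-th node correspond to the rulings at $P_i$. This defines $\cT$ and the morphism.

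The curves $C_{P_0}$ have four nodes throughout the connected variety $\cU$, so their normalizations form a smooth proper family. One fiber is $\bP^1$, hence all are. This gives the first claim and the surjectivity.
\end{proof}

Let $Y$ be a marked cubic. We abbreviate $F=F(Y)$, and likewise $F^\circ$ and $\tilde F$. The surface $\tilde F$ is smooth, projective and rational, so it is simply connected. Choose either ruling at $P_0$, and write $\gamma_i=\gamma_{P_i}$.

\begin{lemma}\label{independent}
The classes $\gamma_0,\dots,\gamma_4$ are linearly independent in $H_1(F(Y'),\bQ)$.
\end{lemma}

\begin{proof}
The nearby cycles of a smoothing give an exact sequence
\[
0\to H^1(F,\bQ)\to H^1(F(Y'),\bQ)\to H^0(F,R^1\Psi\bQ).
\]
By Lemma \ref{local}, the germ at $\ell$ of the image of a class is given by its values on the $\gamma_i$ with $P_i\in\ell$. So every class vanishing on all $\gamma_i$ comes from $F$. Let $x,y$ be two such classes, and let $h$ be the Pl\"ucker class. Then
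\[
\int_{F(Y')}x\,y\,h=\int_{\tilde F}x\,y\,h=0,
\]
because $H^1(\tilde F,\bQ)=0$. By the hard Lefschetz theorem, the left side is a non-degenerate alternating form on a space of dimension $10$. The annihilator of the five classes therefore has dimension at most $5$.
\end{proof}

Fix roots of unity $\chi_1,\dots,\chi_4$ different from $1$, and put $\chi_0=-1$. By Lemma \ref{independent}, there are characters $\psi$ of $H_1(F(Y'),\bZ)$, of arbitrarily large finite order, such that $\psi(\gamma_i)=\chi_i$ for $0\le i\le4$. Any such $\psi$ restricts to a character $\chi$ of $\pi_1(F^\circ)$ with the following property:
\begin{itemize}
\item[$(*)$] on a loop around a boundary component labelled by $P_i$, the value of $\chi$ is $\chi_i$ for the chosen ruling and $\chi_i^{-1}$ for the other ruling.
\end{itemize}
Since $\tilde F$ is simply connected, $(*)$ determines $\chi$, and the values of $\chi$ lie in the group generated by the $\chi_i$. Since $\chi_0=\chi_0^{-1}$, the ruling chosen at $P_0$ plays no role. Put
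\[
V=H^2_c(F^\circ,\chi).
\]
By Lemma \ref{special} and \eqref{vanishing}, $V$ has dimension $27$, its Hermitian form is non-degenerate, and the other groups $H^i_c(F^\circ,\chi)$ vanish.

By Lemma \ref{local}, the surfaces $F^\circ$ form a fiber bundle over $\cU'$. A rank one local system is determined by its character up to an isomorphism, which is unique up to a scalar. So there is a projective monodromy representation
\[
\theta:\pi_1(\cU')\to\PGL(V),
\]
with values in the projective unitary group. Let $\fh\subset\fsl(V)$ be the Lie algebra of the Zariski closure of its image. It is stable under the Hermitian adjoint.

\begin{Prop}\label{upper}
The algebra $\fh$ is semisimple. It is contained in a subalgebra of type $\E_6$ acting irreducibly on $V$.
\end{Prop}

\begin{proof}
If a family of connected surfaces has a section, then an invariant character of the fundamental group of the fiber extends to the total space, with the same order. We can always obtain a section by pulling back to the total space, and this does not change the projective monodromy group. So $\fh$ is semisimple by Deligne's theorem.

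Take $\psi$ of order at least $n_0$. By the same remark, Theorem \ref{klm} applies to the finite cover of the space of smooth cubic forms on which $\psi$ is invariant. Hence the stabilizer of $\psi$ acts projectively on $H^2(F(Y'),\psi)$ through a group whose Zariski closure has Lie algebra $\mathfrak e_6$.

Choose a finite connected graph $D$ and a map $d\mapsto f_d$ from $D$ to $\cU'$ which is surjective on fundamental groups. The cubics $f_d+t\sum z_i^3$ are smooth for small $t>0$. After replacing $D$ by a finite cover, $\psi$ is invariant. It then extends to a local system on the family, since $\pi_1(D)$ is free. Lemma \ref{special} identifies the projective actions of $\pi_1(D)$ on $V$ and on $H^2(F(Y'),\psi)$.
\end{proof}

\section{Six lines in the plane}

Let $Z_0\subset\bC^{18}$ be the set of sextuples $u=(u_0,\dots,u_5)$ of linear forms on $\bC^3$, any three of which are independent. Let $M_u\subset\bP^2$ be the complement of the six lines $u_j=0$. Fix roots of unity
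\[
\eta_j=\exp(2\pi\sqrt{-1}\,\beta_j),\qquad 0<\beta_j<1,\qquad s=\beta_0+\dots+\beta_5\in\bZ .
\]
The function $\prod_j(u_j/u_5)^{\beta_j}$ defines a rank one local system $\eta$ on the family of the $M_u$. The spaces
\[
W=H^2_c(M_u,\eta)
\]
form a local system on $Z_0$. This is the hypergeometric system of type $(3,6)$, whose monodromy is studied in \cite{MSTY}. We prove the facts that we need. Here a \emph{pseudo-reflection} is an automorphism fixing a hyperplane pointwise.

\begin{Prop}\label{sixlines}
Assume that $s=2$ or $3$, and that $\eta_1/\eta_0\ne\pm1$.
\begin{enumerate}
\item The space $W$ has dimension $6$. Up to sign, its Hermitian form has signature $(3,3)$ if $s=2$ and $(4,2)$ if $s=3$.
\item A loop around the divisor $\det(u_i,u_j,u_k)=0$ acts by a pseudo-reflection. With a suitable orientation of the loop, its determinant is $\eta_i\eta_j\eta_k$.
\item The Zariski closure of the monodromy group has Lie algebra $\fsl(W)$.
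\end{enumerate}
\end{Prop}

\begin{proof}
(1) We may take six lines tangent to a conic. Then $M_u=\Sym^2X$, where $X$ is $\bP^1$ minus six points, and $W=\wedge^2H^1_c(X,\eta')$, where $\eta'$ has local monodromies $\eta_j$. Up to sign, the space $H^1_c(X,\eta')$ has signature $(s-1,5-s)$ \cite[2.21]{DM}. The claim follows.

(2) At a general point of the divisor, exactly three of the lines become concurrent. Near their common point the family of lines is given by $x$, $y$, $x+y-\tau$, and elsewhere it is locally trivial. The space of vanishing cycles is thus the cohomology, with coefficients in $\eta$, of the complement of a triangle in $\bC^2$. This complement has fundamental group $\bZ^3$ and Euler characteristic $1$. So the space of vanishing cycles is a line, placed in degree $2$, and the monodromy is a pseudo-reflection. Rescaling $x$ and $y$ by $\tau$ shows that the action on this line is by $(\eta_i\eta_j\eta_k)^{\pm1}$.

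(3) We first show that $W$ is irreducible. Fix $u_0,\dots,u_4$, and let $\mathcal M$ be the local system $\prod_{j\le4}u_j^{\beta_j}$ on the complement of the five planes in $\bC^3$. Its extension by zero equals its derived direct image. Away from the origin this holds because the planes have normal crossings and $\eta_j\neq1$. At the origin it holds because the circle of scalars has monodromy $\eta_5^{-1}\neq1$. Up to a shift, the extension is therefore a simple monodromic perverse sheaf, and so is its Fourier transform \cite{Br}. On the open set of admissible forms $u_5$, this transform is a shift of the local system $H^2_c(\{u_5=1\},\mathcal M)=W$. Hence $W$ is irreducible.

Let $\fg$ be the Lie algebra in question. It is semisimple by Deligne's theorem. It is non-zero, since a finite irreducible group preserves no indefinite Hermitian form. By Clifford's theorem, the irreducible $\fg$-submodules of $W$ all have the same dimension, which must be at least $2$. Let $W'$ be one of them, and let $g$ be a pseudo-reflection in the monodromy group. Then $gW'\cap W'\ne0$, so $gW'=W'$. The loops in (2) generate $\pi_1(Z_0)$, so $W'=W$.

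Finally, one of $\eta_0\eta_2\eta_3$ and $\eta_1\eta_2\eta_3$ is different from $\pm1$. An irreducible semisimple subalgebra of $\fsl(W)$ normalized by a pseudo-reflection of determinant $\ne\pm1$ is all of $\fsl(W)$ \cite[Theorem 1.4]{Ka}.
\end{proof}

\section{Determinantal cubics}

We now find $W$ inside $V$. For $u\in Z_0$, let $N_u$ be the cokernel of $(u_j):\bC^3\to\bC^6$, and let $w_j\in N_u$ be the images of the basis vectors. Any three of the $w_j$ are independent, and
\[
\sum_{j=0}^5u_j\otimes w_j=0\quad\text{in }\Hom(\bC^3,N_u).
\]
Using the basis $w_0,w_1,w_2$ of $N_u$, define
\[
f_u=\det\Big(\sum_{j=0}^4z_j\,u_j\otimes w_j\Big).
\]
The cubic $Y_u=\{f_u=0\}$ is singular at the six matrices $u_j\otimes w_j$. These are the points $P_0,\dots,P_4$ and $P_5=[1:1:1:1:1]$.

By a theorem of C.~Segre (see \cite[\S3]{HT}), the determinant on a general $\bP^4$ of $3\times3$ matrices defines a cubic with exactly six singular points. They are nodes in linearly general position, and they are the matrices of rank one. Any five of them form a general quintuple of rank one matrices, and the linear relation among all six shows that the cubic has the form $Y_u$. Hence there is a dense open set $Z\subset Z_0$ over which $Y_u$ is nodal with exactly six nodes.

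Let $u\in Z$. For $v\in\bP^2$, the matrices in our $\bP^4$ that kill $v$ form a line $\ell_v\subset Y_u$, because the vectors $u_j(v)w_j$ span $N_u$ (compare \cite[\S4]{HT}). The map $v\mapsto\ell_v$ is injective, since only six of the matrices have rank one. Moreover, $P_j\in\ell_v$ if and only if $u_j(v)=0$. Thus $\bP^2$ is a connected component of $\tilde F(Y_u)$, and $M_u$ is a connected component of $F^\circ(Y_u)$.

Call the ruling at $P_j$ which labels the line $u_j=0$ the \emph{standard} ruling. For the standard rulings, the relation among the six loops in $H_1(M_u,\bZ)$ gives
\begin{equation}\label{relation}
\gamma_{P_0}+\dots+\gamma_{P_5}=0 .
\end{equation}

\begin{Prop}\label{degeneration}
Choose signs $e_1,\dots,e_4$, and put
\[
\eta_0=-1,\qquad\eta_i=\chi_i^{e_i}\quad(1\le i\le4),\qquad\eta_5=(\eta_0\cdots\eta_4)^{-1}.
\]
Assume that $\eta_5\ne1$. Then there are a group $\Pi$, a homomorphism $\Pi\to\pi_1(\cU')$, a homomorphism $\Pi\to\pi_1(Z_0)$ with image of finite index, and an isometric embedding $W\to V$ which intertwines the projective actions of $\Pi$.
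\end{Prop}

\begin{proof}
Choose a finite connected graph $D$ and a map $d\mapsto u(d)$ from $D$ to $Z$ which is surjective on fundamental groups. Then $\pi_1(D)$ also surjects onto $\pi_1(Z_0)$. Consider
\[
f_{d,\tau,t}=f_{u(d)}+\tau\sum_{i<j<k}z_iz_jz_k+t\sum_iz_i^3,\qquad 0\le\tau,t\le\epsilon .
\]
Near $P_i$ with $i\le4$, the critical value of this form in an affine chart is $t$ times a unit. Near $P_5$ it is $10\tau+5t+O(\tau^2+t^2)$. So for small $\epsilon$ the cubic is smooth if $t>0$, and it belongs to $\cU$ if $t=0<\tau$.

Mark $Y_{u(d)}$ at $P_i$ by the standard ruling if $e_i=1$, and by the other ruling if $e_i=-1$. The marking deforms with $\tau$, so $d\mapsto f_{d,\epsilon,0}$ is a map $D\to\cU'$. Take a character $\psi$ as in Section \ref{five}. By \eqref{relation}, its values on the six standard classes are $\eta_0,\dots,\eta_5$, and none of them is $1$. After replacing $D$ by a finite cover, $\psi$ extends to a local system of finite order on the part $t>0$ of the family.

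Apply Lemma \ref{special} to the polyhedron $D\times[0,\epsilon]$, and restrict the resulting local system to $t=0$. At $\tau=\epsilon$ its fiber is $V$. At $\tau=0$ it has the orthogonal summand $H^2_c(M_u,\eta)=W$. We can take $\Pi=\pi_1(D)$. Since $\cU'$ is connected, we may move the base point in $\cU'$ to any given one.
\end{proof}

\section{A group-theoretic criterion}

\begin{Prop}\label{criterion}
Let $V$ be a complex vector space with a non-degenerate Hermitian form. Let $\fh\subset\fsl(V)$ be a semisimple subalgebra which is stable under the Hermitian adjoint and is contained in an algebra of type $\E_6$. Suppose that, for $i=1,2$, there are a subalgebra $\fa_i\subset\fh$ and an $\fa_i$-stable subspace $W_i\subset V$ of dimension $6$ such that
\begin{enumerate}
\item $\fa_i$ maps onto $\mathfrak{pgl}(W_i)$;
\item up to sign, $W_1$ has signature $(3,3)$ and $W_2$ has signature $(4,2)$.
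\end{enumerate}
Then $\fh$ is of type $\E_6$.
\end{Prop}

\begin{proof}
By Levi's theorem, $\fa_i$ contains a subalgebra $\fs_i$ mapping isomorphically onto $\fsl(W_i)$. So $\fh$ has a simple ideal $\fk$ of rank at least $5$. The complementary ideal has rank at most $1$, so $\fs_1$ and $\fs_2$ both lie in $\fk$.

Suppose that $\fh$ is not of type $\E_6$. The proper semisimple subalgebras of rank $6$ in $\mathfrak e_6$ have type $\rA_5+\rA_1$ or $3\rA_2$, so $\fk$ has rank $5$. The root systems $\mathrm B_5$, $\mathrm C_5$ and $\mathrm D_5$ have no subsystem of type $\rA_5$. Hence $\fs_1=\fk=\fs_2$.

As the only ideal of its type, $\fk$ is stable under the Hermitian adjoint. Its skew-Hermitian elements form a real form of $\fk$, and restriction to $W_i$ identifies this real form with $\fsu(W_i)$. This is impossible, since $\fsu(3,3)$ and $\fsu(4,2)$ are not isomorphic.
\end{proof}

\section{Zariski closure}

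Write $\chi_i=\exp(2\pi\sqrt{-1}\,\alpha_i)$ with $0<\alpha_i<1$. Put $\alpha=\alpha_1+\dots+\alpha_4$ and $\alpha'=\alpha+1-2\alpha_1$. We assume from now on that
\begin{equation}\label{hypothesis}
\tfrac12<\alpha<\tfrac32<\alpha'<\tfrac52 .
\end{equation}
In particular $\chi_1\ne\pm1$. Let $K=\bQ(\chi_1,\dots,\chi_4)$, and let $K^+$ be its maximal real subfield.

\begin{Thm}\label{zariski}
Let $\Gamma$ be a subgroup of finite index in $\theta(\pi_1(\cU'))$. The Zariski closure of $\Gamma$ is an adjoint group of type $\E_6$. The traces of $\Gamma$ in the adjoint representation generate $K^+$.
\end{Thm}

\begin{proof}
Apply Proposition \ref{degeneration} with the signs $(+,+,+,+)$ and with the signs $(-,+,+,+)$. The sum $\beta_0+\dots+\beta_4$ is $\frac12+\alpha$ in the first case and $\frac12+\alpha'$ in the second. By \eqref{hypothesis}, $\eta_5\ne1$ in both cases, and $s$ equals $2$ and $3$ respectively. Also $\eta_1/\eta_0=-\chi_1^{\pm1}\neq\pm1$. Let $\fa_1,\fa_2$ be the Lie algebras of the Zariski closures of the images of the two groups $\Pi$. By Propositions \ref{upper} and \ref{sixlines}, Proposition \ref{criterion} applies. So $\fh$ has type $\E_6$. The graph automorphism does not preserve $V$, so the normalizer of $\fh$ in $\PGL(V)$ is the adjoint group. This proves the first claim.

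The space $V$ has a $K$-structure over which $\theta$ is defined, and $\Gamma$ preserves a real form of $\fh$. So the adjoint traces lie in $K^+$. Let $\sigma$ be an automorphism of $\bC$ fixing them. We must show that $\sigma$ acts on $K$ as the identity or as complex conjugation.

The irreducible representations $\Ad$ and $\Ad^\sigma$ of $\Gamma$ have the same character, so they are isomorphic. An intertwiner gives an isomorphism $\phi$ between the Zariski closures of $\Gamma$ and $\Gamma^\sigma$ such that $\phi(g)=g^\sigma$ for $g\in\Gamma$. Take $\Pi$ and $W$ for the first choice of signs. Shrink $\Pi$ so that its image lies in $\Gamma$ and has connected Zariski closure $A$. Then $A$ surjects onto $\PGL(W)$ and, through $\phi$, onto $\PGL(W^\sigma)$. It cannot surject onto their product, since its rank is at most $6$. So the two surjections differ by an isomorphism
\[
\kappa:\PGL(W)\to\PGL(W^\sigma).
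\]

Let $r:\pi_1(Z_0)\to\PGL(W)$ be the projective monodromy. We have shown that $r^\sigma$ and $\kappa\circ r$ agree on a subgroup of finite index, which we may take to be normal. Its image is Zariski dense and so has trivial centralizer. It follows that $r^\sigma=\kappa\circ r$ on all of $\pi_1(Z_0)$.

Now $\kappa$ comes from a linear isomorphism of $W^\sigma$ with $W$ or with $W^*$. The determinant of a pseudo-reflection is determined by its image in $\PGL_6$. By Proposition \ref{sixlines}(2), there is therefore a sign $e$ such that
\[
\sigma(\eta_i\eta_j\eta_k)=(\eta_i\eta_j\eta_k)^e
\]
for all triples of distinct indices. The numbers $\eta_i/\eta_0=-\chi_i$ are ratios of such products. Hence $\sigma(\chi_i)=\chi_i^e$ for all $i$.
\end{proof}

\section{Galois representation}\label{Galois}

We use the following six characters. Each satisfies \eqref{hypothesis} and has $K=\bQ(\zeta_m)$.
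\[
\begin{array}{|c|c|c|c|}
\hline
m&(\alpha_1,\alpha_2,\alpha_3,\alpha_4)&\alpha&\alpha'\\
\hline
5&(1/5,\ 2/5,\ 1/5,\ 2/5)&6/5&9/5\\
7&(1/7,\ 2/7,\ 3/7,\ 1/2)&19/14&29/14\\
8&(1/8,\ 3/8,\ 1/8,\ 3/8)&1&7/4\\
16&(1/16,\ 3/16,\ 5/16,\ 7/16)&1&15/8\\
20&(1/20,\ 3/20,\ 7/20,\ 9/20)&1&19/10\\
28&(1/7,\ 2/7,\ 3/7,\ 1/4)&31/28&51/28\\
\hline
\end{array}
\]
Let $\mu$ be the group of roots of unity in $K$, regarded as a constant group. Its order is prime to $3$.

The absolute Galois group $G_\bQ$ acts on $\Hom(\hat\bZ(1),\mu)$, and each orbit consists of all the elements of a given order. Fix $\bar\bQ\subset\bC$, and identify this set with $\mu$ by evaluating on the positive loop. In each row of the table, the eight numbers $\chi_i^{\pm1}$ form a union of orbits, counted with multiplicity. So $G_\bQ$ acts on $\Sigma=\{1,2,3,4\}\times\{\pm\}$, commuting with the change of sign, in such a way that
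\begin{equation}\label{equivariant}
\Sigma\to\Hom(\hat\bZ(1),\mu),\qquad(i,\pm)\mapsto\chi_i^{\pm1}
\end{equation}
is equivariant.

Let $\bA^\Sigma$ be the twist of $\bA^8$ by this permutation action. By Hilbert's Theorem 90, it is isomorphic to $\bA^8$ over $\bQ$. Let $k$ be its function field. The generic point gives eight points of $\bP^1(\bar k)$, indexed $G_k$-equivariantly by $\Sigma$. Glue $(i,+)$ to $(i,-)$. The resulting curve is defined over $k$, and its canonical model is $\{Q=R=0\}$ for some forms $Q,R$ over $k$. Let $Y$ be the cubic $z_0Q+R=0$ over $k$. Over $\bar k$ it is marked by the points $(i,+)$, so we have the character
\[
\chi:\pi_1(F^\circ_{\bar k})\to\mu .
\]

\begin{lemma}\label{descent}
The character $\chi$ extends to a character $\pi_1(F^\circ)\to\mu$.
\end{lemma}

\begin{proof}
The labels of the boundary components of $\tilde F_{\bar k}$ are the two rulings at $P_0$ and the eight rulings at the other nodes. The latter correspond to the eight branches of $C_{P_0}$ at its nodes, hence to $\Sigma$. These correspondences were defined by tangent directions, so they are $G_k$-equivariant.

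The inertia group of a boundary component is canonically $\hat\bZ(1)$. Condition $(*)$ says that $\chi$ restricts to the character \eqref{equivariant} if the label is in $\Sigma$, and to the character of order $2$ if the label is at $P_0$. This condition is $G_k$-invariant and determines $\chi$. Hence $\chi$ is $G_k$-invariant.

The surface $F^\circ$ is $k$-birational to $\Sym^2\bP^1=\bP^2$, so it has a $k$-point. Thus $\pi_1(F^\circ)=\pi_1(F^\circ_{\bar k})\rtimes G_k$, and we extend $\chi$ trivially on $G_k$.
\end{proof}

Spread $Y$, $\tilde F$, its boundary and the $\mu$-cover of $F^\circ$ out over a dense open set $S\subset\bA^\Sigma$. Let $V_K$ be the cohomology group $H^2_c(F^\circ,\chi)$ of a complex fiber, with coefficients in $K$. The group $\pi_1(S(\bC))$ acts on $V_K$ and preserves the Hermitian form. An open subset of the variety $\cT$ of Lemma \ref{irreducible} dominates both $S_\bC$ and $\cU'$. So the projective image of $\pi_1(S(\bC))$ is commensurable with $\theta(\pi_1(\cU'))$.

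Regard the unitary group of $V_K$ as an algebraic group over $K^+$. Let $G$ be the identity component of the Zariski closure of the image of $\pi_1(S(\bC))$ in it. It is semisimple by Deligne's theorem. By Theorem \ref{zariski}, it is simply connected of type $\E_6$. The representation $V$ is defined over $K$, and complex conjugation takes it to its dual. Hence $G$ is an outer form which becomes inner over $K$.

The normalizer of $G_K$ in $\GL(V_K)$ is $\mathbb G_m\cdot G_K$. It has a character $\nu$, given by $\nu(cg)=c^3$, with kernel $G_K$ and with $\nu^9=\det$.

For a prime $\lambda$ of $K$, \'etale cohomology with a Tate twist, $H^2_c(F^\circ,\chi)(1)$, gives a representation
\[
\rho_\lambda:\pi_1(S)\to\GL(V_K\otimes K_\lambda).
\]
Its image normalizes the geometric monodromy, so $\nu\circ\rho_\lambda$ is defined.

\begin{Prop}\label{multiplier}
The character $\nu\circ\rho_\lambda$ takes values in $\mu$.
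\end{Prop}

\begin{proof}
We first show that it has finite order. Since $G$ is semisimple, a power of $\det\rho_\lambda$ is a character of $G_\bQ$, which can be computed at a rational point of $S$. There $H^2_c\to H^2$ is an isomorphism, so $\rho_\lambda$ is a subquotient of $H^2(1)$ of a smooth projective surface. Our character is therefore Hodge--Tate and pure of weight $0$. A Hodge--Tate character of $G_\bQ$ is a power of the cyclotomic character times a character of finite order, and purity forces the power to be $0$.

It remains to show that the values lie in $K$. On $\wedge^3V$, the weight $\nu$ of a maximal torus of $\mathbb G_m\cdot G$ has multiplicity $45$, and the other weights have multiplicity $1$, $4$ or $15$. Call an element \emph{generic} if distinct weights of $\wedge^3V$ take distinct values on its semisimple part. Generic elements form a dense open subset of each coset of $G$. If $g$ is generic, then $\nu(g)$ is the only eigenvalue of $\wedge^3g$ with multiplicity $45$. So $\nu(g)\in K$ as soon as the characteristic polynomial of $g$ has coefficients in $K$.

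Extend the family to a model of $S$ over $\bZ[1/N]$, for a suitable $N$. The groups $H^i_c$ vanish for $i\neq2$, so the trace formula shows that Frobenius elements have characteristic polynomials over $K$. The image of $\rho_\lambda$ contains a Zariski dense subgroup of $G$, so each of the finitely many values of $\nu$ on this image is attained at a generic element. By Chebotarev's theorem, it is attained at a generic Frobenius element.
\end{proof}

Since cubing is an automorphism of $\mu$, there is a unique character $\delta:\pi_1(S)\to\mu$ with $\delta^3=\nu\circ\rho_\lambda$. The twist $\rho_\lambda\otimes\delta^{-1}$ takes values in $G(K_\lambda)$.

Let $\fp$ be the prime of $K^+$ below $\lambda$. If $\fp$ splits in $K$, then $K_\lambda=K^+_\fp$. Otherwise the cup product is a $\pi_1(S)$-invariant Hermitian form for $K_\lambda/K^+_\fp$, and it is preserved by the scalars $\mu$. In both cases we obtain
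\[
r_\fp=\rho_\lambda\otimes\delta^{-1}:\pi_1(S)\to G(K^+_\fp).
\]
Its restriction to $\pi_1(S(\bC))$ is a homomorphism to $G(K^+)$ that does not depend on $\fp$.

\section{Main Theorem}

We need the strong approximation theorem of Weisfeiler \cite{We} (see also \cite{Pi}) in the following form. Let $G$ be an absolutely almost simple, simply connected group over a number field. Let $\Gamma$ be a finitely generated, Zariski dense group of rational points whose adjoint traces generate the field. Then $\Gamma$ is a dense subgroup of $G(\cO_\fp)$ for almost all primes $\fp$. Here $\cO_\fp$ is the completed ring of integers, and any integral model of $G$ may be used.

\begin{Thm}\label{padic}
Let $m\in\{5,7,8,16,20,28\}$, and let $G$ be the group of type $\E_6$ over $\bQ(\zeta_m)^+$ constructed above. For almost all primes $\fp$,
\[
r_\fp(\pi_1(S_{\bar\bQ}))=r_\fp(\pi_1(S))=G(\cO_\fp).
\]
For these primes, $G(\cO_\fp)$ is regular over $\bQ$ and is a Galois group over $\bQ$.
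\end{Thm}

\begin{proof}
Let $\Gamma\subset G(K^+)$ be the image of $\pi_1(S(\bC))$. It is finitely generated. By Theorem \ref{zariski}, it is Zariski dense and its adjoint traces generate $K^+$. So the geometric image is $G(\cO_\fp)$ for almost all $\fp$. For almost all $\fp$ this group is hyperspecial, hence a maximal compact subgroup of $G(K^+_\fp)$. The arithmetic image is compact and contains it, so the two images are equal.

Recall that $S$ is open in $\bA^8_\bQ$. By Zariski's Lefschetz theorem, the geometric fundamental group of the intersection of $S$ with a general line defined over $\bQ$ surjects onto that of $S$. Restricting $r_\fp$ to such a line gives a regular extension of $\bQ(T)$. Finally, $G(\cO_\fp)$ is a compact $p$-adic Lie group, so its Frattini subgroup is open and Hilbert's irreducibility theorem applies to it \cite[\S10.6]{Se}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
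Let $\fp$ lie over a sufficiently large prime $p$. Its residue field is $\bF_{p^d}$, where $d$ is the order of $p$ in $(\bZ/m\bZ)^\times/\{\pm1\}$. The reduction of $G$ is simply connected of type $\E_6$. It is split if and only if $\fp$ splits in $K$, that is, if and only if $-1$ is not a power of $p$ modulo $m$. The group $G(\cO_\fp)$ surjects onto $G(\bF_{p^d})$ and onto its simple quotient, so both are regular over $\bQ$. The cases with $d>1$ are as follows.
\[
\begin{array}{|c|c|c||c|c|c|}
\hline
m&p\bmod m&\text{group}&m&p\bmod m&\text{group}\\
\hline
5&\pm2&{}^2\E_6(p^2)&16&\pm3,\pm5&\E_6(p^4)\\
7&2,4&\E_6(p^3)&20&\pm9&\E_6(p^2)\\
7&3,5&{}^2\E_6(p^3)&20&\pm3,\pm7&\E_6(p^4)\\
8&\pm3&\E_6(p^2)&28&\pm13&\E_6(p^2)\\
16&\pm7&\E_6(p^2)&28&\pm5,\pm11&\E_6(p^6)\\
\hline
\end{array}
\]
These are the groups listed in the theorem.
\end{proof}

\section{On future directions}

The exponents in Theorem \ref{main} are bounded because the Galois orbits of the numbers $\chi_i^{\pm1}$ must fit into eight points. We took $\chi_0=-1$ so that no ruling at $P_0$ has to be chosen, and this is what makes the parameter space rational. An arbitrary $\chi_0$ would allow ten conjugate roots of unity, for instance those of order $11$, which are what one needs for $\E_6(p^5)$. The parameter space is then a twisted form of a double cover of the moduli space of eight points. We do not know whether it has rational points at which the Galois image is large.

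We excluded the integers $m$ divisible by $3$ only in order to take a cube root of $\nu\circ\rho_\lambda$. Computing this character modulo cubes for $m=9$, $12$, $15$ or $24$ might give further congruence classes.

The primes that we omit come from strong approximation and from the integral model of $G$. To make them explicit, one would need a substitute for Proposition \ref{criterion} in positive characteristic, where signatures are not available.

\end{document}
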